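\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Num}[1]{N^{\mathrm{#1}}_\Delta}

\title{Rulings, Flags and Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a convex lattice polygon, Graber, Hu and Zaslow proved that the rational curves in its linear system with prescribed points on the toric boundary are equal in number to the rational rulings of a Legendrian link over the two-torus. We give a short proof by linear algebra. A point of the relative compactified Jacobian is the same as a module over Laurent polynomials with two periodic families of flags. A ruling records the relative position of the flags. Over a field with $q$ elements, the modules with a given ruling are counted by one row operation at each crossing, and the theorem follows by setting $q=1$. No microlocal sheaf theory enters the count.
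\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

A convex lattice polygon $\Delta\subset\bR^2$ determines a toric surface $\bP_\Delta$ and a linear system on it. If we prescribe general points at which the curves meet the toric boundary, finitely many of them are rational, and their number has several descriptions. Mikhalkin \cite{Mik}, Nishinou--Siebert \cite{NS} and Mandel--Ruddat \cite{MR} express it through tropical curves and logarithmic Gromov--Witten theory. The method of Yau--Zaslow \cite{YZ} and Beauville \cite{Bea} expresses it as the Euler characteristic of the relative compactified Jacobian. Goncharov--Kenyon \cite{GK} relate this Jacobian to dimers, and Treumann--Williams--Zaslow \cite{TWZ} to constructible sheaves on a two-torus. Most recently, Graber--Hu--Zaslow \cite{GHZ} defined rulings of the Legendrian link on which these sheaves are microsupported, and showed that the rulings of genus zero give the same number.

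Their proof takes place on the constructible side. It characterizes the mirror sheaves by non-characteristic deformation, classifies the indecomposable sheaves on an annulus containing one crossing, compares automorphism groups case by case, and glues classifying stacks \cite[\S\S6.1--6.4]{GHZ}. We replace these steps by linear algebra on the spectral curve and a count of points over finite fields. The smallest interesting case shows what to expect.

\begin{example}\label{ex:cubic}
Consider plane cubics through nine fixed points of the coordinate triangle. Apart from the triangle itself, they form an affine line. Each is its own compactified Jacobian, so the relative Jacobian is the total space of the family. Over $\bF_q$, a point of the open torus lies on one of the $q$ curves, and each of the nine points lies on all of them. The total is $(q-1)^2+9q$. At $q=1$ we recover the nine nodal cubics.
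\end{example}

The theorem concerns six numbers, recalled in Section \ref{sec:counts}: the counts $\Num{Sev}$, $\Num{GW}$, $\Num{trop}$ of algebraic, logarithmic and tropical curves, the Euler characteristics $\Num{Coh}$, $\Num{Sh}$ of the relative Jacobian $\cM$ and of its mirror, and the number $\Num{rul}$ of rational rulings.

\medskip
\noindent{\bf Main Theorem} (\cite[Theorem 3.1]{GHZ}; see Theorem \ref{thm:main}).
\[
\Num{rul}=\Num{Sh}=\Num{trop}=\Num{GW}=\Num{Coh}=\Num{Sev}.
\]

The last four numbers were known to agree before \cite{GHZ}, and $\Num{Sh}=\Num{Coh}$ comes from the definition of the mirror moduli space. The substance of the theorem is $\Num{rul}=\Num{Coh}$. We deduce it from the following formula, in which $g(\rho)$ is the genus of a connected ruling and $r(\rho)$ is its number of returns.

\medskip
\noindent{\bf Theorem} (see Theorem \ref{thm:count}).
\[
\#\cM(\bF_q)=\sum_\rho q^{r(\rho)}(q-1)^{2g(\rho)}.
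\]

The argument runs as follows. Take a sheaf on a curve $C$, and let $V$ be its space of sections over the open torus, with coordinates $X,Y$. Bounding poles at the zeros of $Y$ gives one flag in $V$, and bounding them at the poles of $Y$ gives another. The front of the link tells us how to vary the bounds, and the relative position of the two flags traces out a ruling. Conversely, the flags determine the curve and the sheaf. To count flags, we choose a basis adapted to both and carry it once around the torus. Multiplication by $X$ amounts to a second choice of adapted basis. The two choices cancel up to diagonal scalars, which is why no stacks are needed.

\begin{remark}
Several ingredients have a history. Periodic flags on the sections over an affine spectral curve go back to van Moerbeke--Mumford \cite{vMM}. The closest earlier work is that of Fock \cite{Fock}, who attaches the divisors $D_u$ below to the regions of a zigzag diagram and describes the Jacobian birationally by flags. We need such a description at every point, including singular curves and non-invertible sheaves. Section \ref{sec:inverse} provides it, using the spectral correspondence \cite{BNR} and a splitting in the spirit of the Hodge--Newton decomposition \cite{Katz}. The three alternatives at a crossing are Deodhar's \cite{Deo}. They appear for Legendrian links in \cite{HR,STZ} and for Kac--Moody flags in \cite{SW}. Mellit \cite{Mel} uses generic eigenvalues to discard disconnected graphs, as we do. The sweep around the torus and the form of the answer come from \cite{GHZ}, where the strata are further identified as varieties. The Main Theorem does not require that identification, and we do not reprove it.
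\end{remark}

Sections \ref{sec:setup} and \ref{sec:counts} give the definitions and the results we quote. The proof occupies Sections \ref{sec:flags} and \ref{sec:finite}, and uses no result of \cite{GHZ}. Section \ref{sec:example} works out an example.

\section{Set-up and Background}\label{sec:setup}

\subsection{Curves with Fixed Boundary}

Let $v_1,\dots,v_m\in\bZ^2$ be the vectors of the primitive segments of $\partial\Delta$, oriented counterclockwise, and write $v_i=(a_i,b_i)$. Rulings depend on a lattice direction parallel to no edge of $\Delta$. After a change of basis it is the vertical direction $(0,1)$, so that every $a_i\ne0$. Call $i$ \emph{positive} or \emph{negative} according to the sign of $a_i$, and put
\[
n=\sum_{a_i>0}a_i=\sum_{a_i<0}|a_i|,\qquad z^{(a,b)}=X^aY^b.
\]

Let $k$ be a field. We call $c\in(k^*)^m$ \emph{generic} if
\begin{equation}\label{eq:generic}
\prod_{i=1}^m c_i=(-1)^m,\qquad c_i\ne c_j\ \ (i\neq j),\qquad
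\prod_{i\in I}c_i\ne\pm1\ \ (\emptyset\ne I\subsetneq\{1,\dots,m\}).
\end{equation}
Fix such a $c$. Let $\cB$ be the family of curves $C\subset\bP_\Delta$ defined by Laurent polynomials with Newton polygon $\Delta$ whose restriction to each edge is a unit times $\prod(z^{v_i}-c_i)$, the product running over the segments of that edge.

By Vieta's formula, the roots of all the edge polynomials of a Laurent polynomial have product $(-1)^{\#\mathrm{roots}}$. The first condition in \eqref{eq:generic} thus says that the prescribed edges fit together, and $\cB$ is an affine space. Edge polynomials are multiplicative, so the third condition makes every $C\in\cB$ geometrically integral. By the second, $C$ meets the boundary transversally at smooth points $p_1,\dots,p_m$, where
\begin{equation}\label{eq:ord}
z^{v_i}(p_i)=c_i,\qquad \operatorname{ord}_{p_i}z^w=\det(v_i,w).
\end{equation}
Write $C^\circ=C\setminus\{p_1,\dots,p_m\}$.

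For $d\in\bZ$, let $\cM_d$ be the moduli space of pairs $(C,\cL)$, with $C\in\cB$ and $\cL$ a torsion-free sheaf of rank one on $C$ with $\chi(\cL)=-d$. Twisting by $p_1$ identifies these spaces for different $d$. We use two general facts.

\begin{itemize}
\item (Altman--Kleiman \cite[\S8]{AK1}, \cite[\S3]{AK2}.) Consider a flat projective family of geometrically integral curves over a noetherian base, with a section through its smooth locus. Its torsion-free rank-one sheaves of given Euler characteristic have a fine moduli scheme, projective over the base.
\item (Katz \cite[Appendix]{HRV}.) Let $Z$ be a separated scheme of finite type over a finitely generated ring $R\subset\bC$. Suppose that a polynomial $f\in\bZ[t]$ satisfies $\#Z(\bF_q)=f(q)$ for every homomorphism from $R$ to a finite field $\bF_q$. Then $Z_\bC$ has $E$-polynomial $f(xy)$. In particular $\chi(Z(\bC))=f(1)$.
\end{itemize}

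\subsection{The Front}

The Legendrian link $\Lambda$ of $\Delta$ has as its front a union of closed geodesics $\gamma_1,\dots,\gamma_m$ in $\bR^2/\bZ^2$. The curve $\gamma_i$ has class $v_i$, and curves of the same class are disjoint. Positive curves are co-oriented downward and negative curves upward. As in \cite[\S6.2]{GHZ}, we perturb the front slightly so that it has only transverse double points, with at most one on each vertical circle.

A \emph{strand} is a lift of some $\gamma_i$ to $\bR^2$. It is the graph of a function on $\bR$. We give it the sign of $i$ and call $b_i/a_i$ its \emph{slope}. Two strands of the same sign are disjoint if their slopes are equal. Otherwise they cross exactly once, and the one of larger slope \emph{rises} through the other. These properties survive the perturbation, and the proof applies to any front that has them.

A vertical line is \emph{regular} if it contains no crossing. Fix a base point $u_0$ off the strands. We may assume that it lies on the line $x=0$ and that this line is regular. Let $\nu_i(u)$ be the signed number of lifts of $\gamma_i$ crossed on the way from $u_0$ to $u$. Signs are chosen so that $\nu_i$ increases upward for positive $i$ and downward for negative $i$. Then
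\begin{equation}\label{eq:nu}
\nu_i(u+w)=\nu_i(u)+\det(v_i,w)\qquad(w\in\bZ^2).
\end{equation}

\subsection{Rulings}

A \emph{matching} is a bijection between the positive and negative strands that commutes with translation by $(0,1)$. Modulo this translation it has $n$ pairs.

\begin{definition}\label{def:ruling}
A \emph{ruling} $\rho$ assigns a matching $\rho_x$ to each regular vertical line, with $\rho_{x+1}=\rho_x+(1,0)$. The matching can change only where two strands of the same sign cross. Suppose that $s$ rises through $s'$ there.
\begin{enumerate}
\item If, just to the left, the partner of $s$ is above the partner of $s'$, the matching does not change. This is a \emph{return}.
\item Otherwise either the matching does not change (a \emph{departure}), or $s$ and $s'$ exchange partners (a \emph{switch}).
\end{enumerate}
Color the vertical segment between two partners blue if the positive strand is on top, and red otherwise. The \emph{degree} of $\rho$ is the number of blue segments containing $u_0$ minus the number of red ones. Let $r(\rho)$ and $\sigma(\rho)$ be the numbers of returns and switches on the torus.
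\end{definition}

This is the definition of \cite[\S6.2]{GHZ} without pictures. The colored segments sweep out the eyes, and fixing the degree is the balancing condition. Our switches are the vertical switches of type A and the switches of type B. A crossing of strands of opposite signs is called a horizontal switch there if the strands are partners, and an overlap if they are not. In neither case does the matching change.

Join the eyes along the horizontal switches. Over $0\le x\le1$ and modulo vertical translation, this gives $n$ rectangles. The \emph{ruling surface} $\Sigma(\rho)$ is obtained by gluing their ends according to $\rho_1=\rho_0+(1,0)$ and adding a half-twisted band at each switch. It is oriented, with positive sides running to the right and negative sides to the left. It has one boundary circle for each $\gamma_i$, and Euler characteristic $-\sigma(\rho)$. We call $\rho$ \emph{connected} if $\Sigma(\rho)$ is. Its genus then satisfies
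\begin{equation}\label{eq:genus}
\sigma(\rho)=2g(\rho)+m-2.
\end{equation}
A ruling is \emph{rational} if it is connected and has genus zero.

Let $\Gamma(\rho)$ be the graph with vertices $1,\dots,m$ and with $\sigma(\rho)+n$ edges, one for each switch and one for each pair of $\rho_0$ modulo translation. An edge joins the indices of the two strands involved. The edges correspond to arcs in $\Sigma(\rho)$ across the bands and along the glued ends. These arcs cut the surface into discs, so $\rho$ is connected if and only if $\Gamma(\rho)$ is.

\section{Counting Rational Curves}\label{sec:counts}

Take $k=\bC$, and take $c$ general subject to $\prod c_i=(-1)^m$.

\begin{itemize}
\item $\Num{Sev}$ is the number of rational curves in $\cB$. All of them are nodal \cite{KS,CHT}.
\item $\Num{GW}$ is the genus-zero logarithmic Gromov--Witten invariant of $\bP_\Delta$ with $m$ transverse boundary contacts prescribed by $\Delta$, of which $m-1$ are fixed. The number $\Num{trop}$ counts the corresponding rational tropical curves, with $m-1$ ends fixed and with Mikhalkin's multiplicities. The correspondence theorem \cite{Mik,NS,MR} states that $\Num{trop}=\Num{GW}=\Num{Sev}$.
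\item $\Num{Coh}=\chi(\cM_d)$. The compactified Jacobian of an integral curve has Euler characteristic $0$ if the curve is not rational, and $1$ if it is rational and nodal \cite{Bea}. Hence $\Num{Coh}=\Num{Sev}$.
\item $\Num{Sh}=\chi(\cM^{\mathrm{Sh}})$, where $\cM^{\mathrm{Sh}}$ is defined by transporting $\cM_d$ through mirror symmetry. One first lifts each $\cL$ to the toric stack of $\Delta$ with its fixed points removed, prescribing a character at each orbifold point $\tilde p_i$. This does not change the moduli space: the lift is the pullback twisted by a fixed divisor $\sum j_i\tilde p_i$, and pushforward inverts it. One then applies the coherent-constructible correspondence \cite{Ku,TWZ}, an equivalence between properly supported perfect complexes on the stack and constructible complexes on the torus microsupported in $\Lambda$. Thus $\cM^{\mathrm{Sh}}\cong\cM_d$ by construction, and $\Num{Sh}=\Num{Coh}$.
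\item $\Num{rul}$ is the number of rational rulings of degree $d$.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $\Delta$, and every choice of vertical direction, perturbation, base point and degree,
\[
\Num{rul}=\Num{Sh}=\Num{trop}=\Num{GW}=\Num{Coh}=\Num{Sev}.
\]
\end{theorem}

It remains to prove $\Num{rul}=\Num{Coh}$.

\section{The Jacobian via Flags}\label{sec:flags}

In this section $k$ is any field and $c$ is generic.

\subsection{Flagged Modules}

\begin{definition}
A \emph{flagged module} is a $k[X^{\pm1},Y^{\pm1}]$-module $V$ with $k$-subspaces $F^+(u)$ and $F^-(u)$, defined and locally constant off the positive and the negative strands respectively, subject to four conditions.
\begin{enumerate}
\item[(F1)] $F^\pm(u+w)=z^{-w}F^\pm(u)$ for $w\in\bZ^2$.
\item[(F2)] Every regular line has a \emph{frame}. This is a $k$-basis $(e_\pi)$ of $V$, indexed by the pairs $\pi$ of a matching, with $e_{\pi+(0,1)}=Y^{-1}e_\pi$, such that for $u$ on the line
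\begin{align*}
F^+(u)&=\langle e_\pi:\text{the positive strand of $\pi$ is below }u\rangle,\\
F^-(u)&=\langle e_\pi:\text{the negative strand of $\pi$ is above }u\rangle.
\end{align*}
\item[(F3)] Where two strands of sign $\pm$ cross, the subspaces $F^\pm$ to the left and to the right of the crossing are different.
\end{enumerate}
At a positive crossing, name the four subspaces $F_S\subset F_W,F_E\subset F_N$ by the compass. By (F3), the maps $F_W/F_S\to F_N/F_E$ and $F_E/F_S\to F_N/F_W$ are isomorphisms. The same holds at a negative crossing with $N$ and $S$ exchanged. So the one-dimensional quotients along a strand $s$ are all identified with a single line $\ell_s$, and $z^{-w}$ maps $\ell_s$ to $\ell_{s+w}$.
\begin{enumerate}
\item[(F4)] If $s$ is a lift of $\gamma_i$, then $z^{v_i}$ acts on $\ell_s$ by $c_i$.
\end{enumerate}
\end{definition}

Frames come from the usual normal form for two flags.

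\begin{lemma}\label{lem:two}
Let $(A_j)_{j\in\bZ}$ and $(B_l)_{l\in\bZ}$ be increasing chains of subspaces of $V$, each with union $V$ and one-dimensional steps. Suppose $A_j\cap B_l=0$ for $j+l\ll0$, and put
\[
Q_{jl}=(A_j\cap B_l)/(A_{j-1}\cap B_l+A_j\cap B_{l-1}).
\]
The nonzero $Q_{jl}$ are lines, and their indices form the graph of a bijection $\bZ\to\bZ$. The bases adapted to both chains are exactly the sets obtained by lifting one generator of each of these lines.
\end{lemma}

\begin{proof}
For fixed $j$, the $Q_{jl}$ are the graded pieces of the filtration that $B$ induces on the line $A_j/A_{j-1}$, so exactly one is nonzero. The same holds for fixed $l$. Lifts of generators are independent because they enter the chain $A$ at different steps. They span each $A_j\cap B_l$ by induction on $j+l$. Conversely, computing $Q_{jl}$ in an adapted basis shows that the basis consists of such lifts.
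\end{proof}

We apply this with $A$ and $B$ the values of $F^+$ and $F^-$ on a regular line. If a frame exists, the hypotheses hold, since $j+l$ is invariant under vertical translation and so is bounded on the pairs. In particular, the flags determine the matching.

\subsection{From Sheaves to Flags}

Given $(C,\cL)$, let $C^\pm$ be the affine curve obtained by adding to $C^\circ$ the points $p_i$ of sign $\pm$. Put
\begin{equation}\label{eq:flags}
V=H^0(C^\circ,\cL),\qquad D_u=\sum_i\nu_i(u)p_i,\qquad F^\pm(u)=H^0(C^\pm,\cL(D_u)).
\end{equation}
This is a flagged module. Indeed, (F1) follows from \eqref{eq:ord} and \eqref{eq:nu}. Since $C^\pm$ is affine, the quotient across a lift of $\gamma_i$ is the fiber at $p_i$ of a twist of $\cL$. This gives (F4), and also (F3), because crossing strands belong to different points $p_i$. Finally, $F^+(u)\cap F^-(u')$ is the space of global sections of a twist of $\cL$. It vanishes when the twist has very negative degree, as $C$ is integral. Lemma \ref{lem:two}, with lifts chosen compatibly with $Y$, gives (F2).

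The cover $C=C^+\cup C^-$ shows that
\[
H^0(\cL)=F^+(u_0)\cap F^-(u_0),\qquad H^1(\cL)=V/(F^+(u_0)+F^-(u_0)).
\]
In a frame, the first space has a basis indexed by the red segments through $u_0$, and the second by the blue ones. Therefore
\begin{equation}\label{eq:degree}
-\chi(\cL)=\#\{\text{blue segments through }u_0\}-\#\{\text{red segments through }u_0\}.
\end{equation}

\begin{proposition}\label{prop:flags}
The construction \eqref{eq:flags} is a bijection from $\coprod_d\cM_d(k)$ to the isomorphism classes of flagged modules. Every flagged module has automorphism group $k^*$.
\end{proposition}

The rest of this section proves the proposition.

\subsection{From Flags to Sheaves}\label{sec:inverse}

By (F2), a flagged module $V$ is free of rank $n$ over $k[Y^{\pm1}]$, and each $F^+(u)$ is a $k[Y]$-lattice in it. We complete at $Y=0$ and separate the curves $\gamma_i$ one at a time.

For a set $I$ of positive indices, an \emph{$I$-system} is a finite-dimensional $k((Y))$-space $U$ with an automorphism $X$ and $k[[Y]]$-lattices $F(u)$. The lattices are required to be locally constant off the lifts of the $\gamma_i$ with $i\in I$, to grow by one dimension upward across each such strand, and to satisfy (F1), (F3) and (F4). The completion of $F^+$ is an $I$-system, with $I$ the set of all positive indices.

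\begin{lemma}\label{lem:monotone}
In an $I$-system, if $\nu_i(u)\le\nu_i(u')$ for all $i\in I$, then $F(u)\subset F(u')$.
\end{lemma}

\begin{proof}
For $0\ne f\in U$, the set $\{u:f\in F(u)\}$ is the region above a path made of pieces of strands. Suppose this path reaches a crossing from the left along the rising strand. Then $f\in F_W\setminus F_S$, so $f\notin F_E$ by (F3), and the path stays on the rising strand. Hence the strands it uses have increasing slopes.

Let $s$ be one of them. After leaving $s$, the path follows strands of larger slope, which can cross $s$ only upward. Before reaching $s$, it follows strands of smaller slope, which can cross $s$ only downward. So the path is nowhere below $s$. Thus $f\in F(u)$ if and only if $u$ is above every strand used by the path. This condition is a collection of lower bounds on the $\nu_i(u)$.
\end{proof}

Choose monomials $t_i=z^{w_i}$ with $\det(v_i,w_i)=1$.

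\begin{lemma}\label{lem:split}
An $I$-system has an $X$-invariant decomposition $U=\bigoplus_{i\in I}U_i$, with $\dim U_i=a_i$, and lattices $H_i\subset U_i$ such that
\[
F(u)=\bigoplus_{i\in I}t_i^{-\nu_i(u)}H_i,\qquad
(z^{v_i}-c_i)H_i\subset t_iH_i\subset H_i,\qquad t_i^{a_i}H_i=YH_i.
\]
\end{lemma}

\begin{proof}
If $I$ is empty, then $F(u)=YF(u)$ and $U=0$. Otherwise take $i\in I$ of largest slope and put $\mu=z^{v_i}$. We have $\det(v_j,v_i)\ge0$ for all $j\in I$, with equality only if $v_j=v_i$. By \eqref{eq:nu} and Lemma \ref{lem:monotone},
\[
\mu F(u)=F(u-v_i)\subset F(u).
\]
So $\mu$ acts on the quotient $F(u_+)/F(u_-)$ across any lift of $\gamma_j$, a line on which $Y$ acts by zero. If $v_j\ne v_i$, Lemma \ref{lem:monotone} gives $F(u_+-v_i)\subset F(u_-)$, and $\mu$ acts by $0$. If $v_j=v_i$, the strand rises at all its crossings. The identifications along it, from left to right, are then induced by inclusions, so $\mu$ acts by $c_j$.

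The finite $k[[Y]]$-algebra $k[[Y]][\mu]\subset\operatorname{End}U$ is a product of local rings. Let $\epsilon$ be the idempotent belonging to the maximal ideal $(Y,\mu-c_i)$. It commutes with $X$ and preserves every $F(u)$. Since the $c_j$ are distinct and nonzero, it acts by $1$ on the quotients across lifts of $\gamma_i$ and by $0$ on all the others.

It follows that $(1-\epsilon)F$ is an $(I\setminus\{i\})$-system, to which induction applies. The lattice $\epsilon F(u)$ depends only on $\nu_i(u)$, and grows by one dimension when $\nu_i(u)$ increases by one. Put $U_i=\epsilon U$ and $H_i=\epsilon F(u_0)$. By (F1) and \eqref{eq:nu}, $\epsilon F(u)=t_i^{-\nu_i(u)}H_i$ and $YH_i=t_i^{a_i}H_i$. Hence $\dim U_i=a_i$, and $H_i/t_iH_i$ is a line on which $\mu$ acts by $c_i$.
\end{proof}

The same holds for $F^-$ over $k((Y^{-1}))$: rotate the plane by a half turn and invert $X$ and $Y$.

\begin{proof}[Proof of Proposition \ref{prop:flags}]
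Let $V$ be a flagged module, and let $P\in k[Y^{\pm1}][X]$ be the characteristic polynomial of $X$ on $V$. It is monic and its constant term is a unit, so its Newton polygon has no vertical edge.

Lemma \ref{lem:split} factors $P$ over $k((Y))$ into polynomials $P_i$ of degree $a_i$, for $i$ positive. Since $(z^{v_i}-c_i)^{a_i}H_i\subset YH_i$, the element $\xi^{a_i}Y^{b_i}-c_i$ has positive valuation for every root $\xi$ of $P_i$. The $Y$-adic Newton polygon of $P_i$ is therefore a single segment with vector $v_i$. As $v_i$ is primitive, only two terms lie on that segment, and they must be $X^{a_i}-c_iY^{-b_i}$. So the lower edges of the Newton polygon of $P$, and their edge polynomials, are those prescribed for $\cB$. The same argument for $F^-$ gives the upper edges. Thus $P$ defines a curve $C\in\cB$, which is integral.

By Cayley--Hamilton, $V$ is a module over the domain $\cO(C^\circ)$. Both are free of rank $n$ over $k[Y^{\pm1}]$, so $V$ is torsion-free of rank one on $C^\circ$. By \eqref{eq:ord}, $t_i$ is a local parameter at $p_i$, and
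\[
\cO(C^\circ)\otimes_{k[Y^{\pm1}]}k((Y))=\prod_{a_i>0}k((t_i)).
\]
The completion of $V$ is free of rank one over this product, so its submodule $U_i$ is a sum of factors. Now $z^{v_i}-c_i$ is topologically nilpotent on $U_i$, and among the $p_j$ it vanishes only at $p_i$. Hence $U_i$ is the factor at $p_i$. The $k[[t_i]]$-lattice $H_i$ then extends $V$ across $p_i$. Doing the same at the negative points gives a torsion-free sheaf $\cL$ on $C$. A lattice is determined by its completion, so Lemma \ref{lem:split} shows that the flags of $\cL$ are the given ones. This proves surjectivity.

The module $V$ determines $C$ as the closure of its support, and $F^\pm(u_0)=H^0(C^\pm,\cL)$. So isomorphisms of flagged modules are the same as isomorphisms of sheaves, which proves injectivity. Finally, $\operatorname{End}\cL$ is a finite-dimensional subalgebra of $k(C)$, and equals $k$ because $C$ is geometrically integral.
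\end{proof}

\section{Computation via Finite Fields}\label{sec:finite}

\subsection{From Flags to Rulings}

A frame $e$ singles out a generator $\bar e_s\in\ell_s$ for each strand $s$, namely the class of the vector whose pair contains $s$. We call it the \emph{symbol} at $s$. As the vertical line moves to the right, a frame remains a frame until two strands of the same sign cross.

\begin{lemma}\label{lem:crossing}
Suppose flags and a frame are given just to the left of such a crossing. The continuations of the flags that satisfy (F3) and are compatible with $Y$ are parametrized by $\lambda\in k$, and each has a distinguished frame. In case (1) of Definition \ref{def:ruling}, every $\lambda$ gives a return. In case (2), $\lambda=0$ gives a departure and $\lambda\ne0$ gives a switch. At a switch, the symbols of the two crossing strands are multiplied by $-\lambda$ and $\lambda^{-1}$. No other symbol ever changes.
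\end{lemma}

\begin{proof}
By reflection in a horizontal line we may take the strands positive. Let $s$ rise through $s'$, and let $f$ and $f'$ be their frame vectors. Then $F_W=F_S+kf$, and the possible continuations are
\[
F_E=F_S+k(f'+\lambda f),\qquad\lambda\in k.
\]
We perform one row operation, together with its vertical translates. Adding to a frame vector a multiple of one with a higher negative strand changes neither $F^-$ nor the negative symbols.

In case (1), or if $\lambda=0$, replace $f'$ by $f'+\lambda f$. This gives a frame with the same matching and symbols.

In case (2) with $\lambda\ne0$, replace $f$ by $f+\lambda^{-1}f'$. The new vector lies in $F_E$, so its positive strand is $s'$, while that of $f'$ becomes $s$. This is a switch. The congruences $f+\lambda^{-1}f'\equiv\lambda^{-1}f'\pmod{F_W}$ and $f'\equiv-\lambda f\pmod{F_E}$ give the new symbols.
\end{proof}

The matchings of a flagged module therefore form a ruling. By \eqref{eq:degree}, the ruling of a point of $\cM_d(k)$ has degree $d$.

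\subsection{From Rulings to Flags}

\begin{theorem}\label{thm:count}
Let $k=\bF_q$, let $c$ be generic, and let $\rho$ be a ruling of degree $d$. The number of points of $\cM_d(\bF_q)$ with ruling $\rho$ is $q^{r(\rho)}(q-1)^{2g(\rho)}$ if $\rho$ is connected, and zero otherwise.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:flags} and \eqref{eq:degree}, we must find the number $M$ of flagged modules with ruling $\rho$. We count in two ways the isomorphism classes of such modules equipped with a frame $e$ on the line $x=0$.

By Lemma \ref{lem:two}, a frame consists of generators of $n$ lines $Q_{jl}$ and lifts of them. The lifts can be chosen in $q^h$ ways, where $h$ depends only on $\rho_0$. The automorphism group $k^*$ acts freely on frames, so the first count is
\begin{equation}\label{eq:first}
M\,(q-1)^{n-1}q^h.
\end{equation}

For the second count, note that $e$ identifies $V$, the action of $Y$ and the flags on $x=0$ with a fixed model. By Lemma \ref{lem:crossing}, the flags over $0\le x\le1$ are given by one $\lambda\in k$ for each return and one $\lambda\in k^*$ for each switch. These choices carry $e$ to a frame $e'$ on $x=1$. The operator $X^{-1}$ may take $e$ to any frame on $x=1$, and (F1) then extends the flags uniquely to the plane. Thus $X^{-1}e_\pi$ lifts the same generator as $\tau_\pi e'_{\pi+(1,0)}$, for some $n$ scalars $\tau_\pi\in k^*$. Since $\rho_1$ is a translate of $\rho_0$, each choice of these scalars allows $q^h$ choices of $X$.

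It remains to impose (F4). Write $\bar e'_s=\beta_s\bar e_s$, so that $\beta_s$ is the product of the factors $-\lambda$ and $\lambda^{-1}$ met along $s$. If $s$ belongs to the pair $\pi(s)$ of $\rho_0$, then
\[
Y^{-1}\bar e_s=\bar e_{s+(0,1)},\qquad
X^{-1}\bar e_s=\tau_{\pi(s)}\,\beta_{s+(1,0)}\,\bar e_{s+(1,0)}.
\]
The lifts of $\gamma_i$ form $|a_i|$ classes modulo $(0,1)$, which $(1,0)$ permutes cyclically. So (F4) says that the product of $\tau_{\pi(s)}\beta_s$ over these classes is $c_i^{-1}$ for positive $i$, and $c_i$ for negative $i$.

The unknowns here are the $\tau_\pi$ and the switch parameters, one unknown $y_\alpha\in k^*$ for each edge $\alpha$ of $\Gamma(\rho)$. Solve each equation for $c_i$. Then $y_\alpha$ occurs with exponent $+1$ at one end of $\alpha$ and $-1$ at the other. Orienting the edges accordingly, we get
\begin{equation}\label{eq:graph}
c_i=\varepsilon_i\prod_{\alpha\text{ into }i}y_\alpha\prod_{\alpha\text{ out of }i}y_\alpha^{-1},
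\qquad \varepsilon_i=\pm1,\quad\prod_i\varepsilon_i=(-1)^{\sigma(\rho)}.
\end{equation}

If $\Gamma(\rho)$ is disconnected, multiplying these equations over one component contradicts \eqref{eq:generic}, and $M=0$. Suppose it is connected. The product of all $m$ equations holds automatically, by \eqref{eq:generic} and \eqref{eq:genus}. So the unknowns outside a spanning tree are free, and they determine those on the tree, working inward from the leaves. The number of free unknowns is $\sigma(\rho)+n-(m-1)=2g(\rho)+n-1$. The second count is therefore
\[
q^{r(\rho)}\,q^h\,(q-1)^{2g(\rho)+n-1}.
\]
Comparing with \eqref{eq:first} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R\subset\bC$ be the ring generated by the $c_i^{\pm1}$ and the inverses of the elements $c_i-c_j$ and $\prod_{i\in I}c_i\pm1$ that are nonzero by \eqref{eq:generic}. Then $c$ remains generic under every homomorphism from $R$ to a field. By Altman--Kleiman, $\cM_d$ is a separated scheme of finite type over $R$. For every $R\to\bF_q$, Theorem \ref{thm:count} gives
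\[
\#\cM_d(\bF_q)=\sum_\rho q^{r(\rho)}(q-1)^{2g(\rho)},
\]
summed over the connected rulings of degree $d$. There is at least one such homomorphism, and every term is a positive integer, so there are finitely many such rulings. By Katz's theorem, $\Num{Coh}$ is the value of this polynomial at $q=1$, which is $\Num{rul}$. The other equalities were recalled in Section \ref{sec:counts}.
\end{proof}

\section{An Example}\label{sec:example}

Let $\Delta=\operatorname{conv}\{(0,0),(1,0),(2,1),(1,2)\}$. It has one interior lattice point and $m=4$, so the argument of Example \ref{ex:cubic} gives $\#\cM_d(\bF_q)=(q-1)^2+4q$.

Here $n=2$. On the torus, the positive curves cross each other once and the negative curves cross each other three times. Keeping the order-preserving matching of degree $d$ and switching at all four crossings gives a ruling of genus one with no returns. It contributes $(q-1)^2$.

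Alternatively, we may depart from this matching at any one of the four crossings, and then switch whenever we can. A return is forced no later than the second negative crossing ahead, and it restores the order-preserving matching. This gives four rulings with two switches and one return. They are connected, since no nonempty proper subset of the $v_i$ sums to zero. By \eqref{eq:genus} they are rational, and each contributes $q$. These five rulings exhaust the point count, so there are no other connected rulings, and $\Num{rul}=4$.

\end{document}
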